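\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of higher-order propagation of chaos in $L^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

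\begin{document}
\maketitle

\begin{abstract}
For $N$ diffusions with a bounded pair interaction, Hess-Childs and Rowan expanded the $j$-particle marginal to any order $i$ in $N^{-1}$, with an error $O((j/N)^{i+1})$ in the $L^2$ norm weighted by the mean-field limit. We give a short proof of their theorem and widen its range from $j\le C^{-1}e^{-Ct^2}N^{2/3}$ to $j\le C^{-1}e^{-Ct}N$. The proof takes place on path space. H\"older's inequality bounds the Girsanov density of a fixed fraction of the particles in $L^2$. Through the Hoeffding decomposition, this bound closes the BBGKY hierarchy at a level independent of $N$, and each order of the expansion then takes one application of Gr\"onwall's inequality.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Omega$ be $\R^d$ or $\T^d$, let $K:\Omega^2\to\R^d$ be bounded, and let $f$ be a probability density on $\Omega$. The subject of this paper is the particle system
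\begin{equation}\label{eq.SDE}
dX_{k,N}=\frac1N\sum_{\ell=1}^N K(X_{k,N},X_{\ell,N})\,dt+\sqrt2\,dW_k,\qquad 1\le k\le N,
\end{equation}
driven by independent Brownian motions and started from independent positions with density $f$. We write $f_{j,N}(t)$ for the joint density of the first $j$ particles. \textit{Propagation of chaos} is the statement that $f_{j,N}$ approaches $\rho^{\otimes j}$ as $N\to\infty$, where $\rho$ is the solution of the \textit{McKean--Vlasov equation}
\begin{equation}\label{eq.MV}
\partial_t\rho-\Delta\rho+\nabla\cdot(b\rho)=0,\qquad b(t,x):=\int K(x,y)\rho(t,y)\,dy,\qquad \rho(0)=f.
\end{equation}

Lacker~\cite{Lac23} found the sharp rate $(j/N)^2$ for this convergence in relative entropy. Hess-Childs and Rowan~\cite{HCR25} obtained the same rate for the larger $\chi^2$ divergence and extended it to an expansion of arbitrary order in $N^{-1}$. Their proof estimates the correction terms and the remainder by a combinatorial analysis, iterates a hierarchy of differential inequalities up to level $N^{2/3}$, and repeats this over short time intervals. An approximation argument then passes from the torus and densities bounded above and below to the general case. Related $L^2$ estimates at order zero are known for singular kernels and short times~\cite{Wan24}, and R\'enyi divergences have been treated at stationarity~\cite{Zha26}.

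The closest simplification we know is due to Duerinckx and Jabin~\cite{DJ25}, who build on~\cite{BDJ24,BDM25}. They derive a hierarchy for the \textit{linear correlations}, show by a Dyson expansion that the $m$th one is $O(N^{-m/2})$, and feed this back into the BBGKY hierarchy. For bounded kernels this gives a shorter route to the bound $O(N^{1-m})$ on the $m$th cumulant, which is a consequence of the theorem of~\cite{HCR25}. Their estimate is stated for kinetic dynamics with a Maxwellian weight, and its constant is doubly exponential in $m$. It does not give the weighted norm or the dependence on $j$ in the theorem itself.

Here we prove the whole theorem, for a wider range of $j$. Linear correlations appear in our proof too, as Hoeffding components on path space, but we need no equation for them: a single $L^2$ bound on a marginal of size proportional to $N$ controls all of them at once. No hierarchy of inequalities is iterated, the correction terms are not estimated separately, and no approximation of the domain or the data is needed. We use no result of~\cite{HCR25}.

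\subsection{Statement of main results}

We begin by recalling how the corrections are defined in~\cite{HCR25}.

\begin{definition*}
Let $\|K\|_{L^\infty_\delta}:=\|K(x,y)\|_{L^\infty(\Omega^2)}+\|K(x,x)\|_{L^\infty(\Omega)}$. When this is finite, we fix a Borel representative of $K$ that is bounded by it everywhere.
\end{definition*}

\begin{definition*}
Let $[j]:=\{1,\dots,j\}$, and write $\pi\vdash A$ when $\pi$ is a partition of the finite set $A$. Given symmetric functions $h_j$ on $\Omega^j$, put $h_A:=h_{|A|}((x_k)_{k\in A})$. With $*$ an extra index, we abbreviate $A\cup\{*\}$ to $A*$ and set
\[
S_{k,\ell}h:=\nabla_{x_k}\cdot\big(K(x_k,x_\ell)h\big),\qquad H_kh:=\nabla_{x_k}\cdot\int K(x_k,x_*)h\,dx_*.
\]
\end{definition*}

For $\eps=N^{-1}$ and $|A|<N$, the marginals $F_j=f_{j,N}$ satisfy the BBGKY hierarchy
\begin{equation}\label{eq.BBGKY}
(\partial_t-\Delta)F_A=-\sum_{k\in A}\Big[(1-\eps|A|)H_kF_{A*}+\eps\sum_{\ell\in A}S_{k,\ell}F_A\Big],\qquad F_j(0)=f^{\otimes j}.
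\end{equation}
The corresponding equation for the \textit{cluster functions} $g_j$ is
\begin{equation}\label{eq.cluster}
(\partial_t-\Delta)g_A=-\sum_{k\in A}\Big[(1-\eps|A|)H_k\Gamma^{k,*}_{A*}
-\eps\!\!\sum_{\emptyset\ne B\subseteq A\setminus\{k\}}\!\!|B|\,g_B\,H_k\Gamma^{k,*}_{(A\setminus B)*}
+\eps\sum_{\ell\in A}S_{k,\ell}\Gamma^{k,\ell}_A\Big],
\end{equation}
where, for $k,\ell\in A$,
\[
\Gamma^{k,\ell}_A:=g_A+\sum_{Q\subseteq A:\ k\in Q,\ \ell\notin Q}g_Q\,g_{A\setminus Q}.
\]
Writing out the two parts of each $\Gamma$ gives the six terms of~\cite[(2.3)]{HCR25}. As in that paper, one regards $\eps$ as a formal variable, substitutes $g_j=\sum_{i\ge0}\eps^ig^i_j$, and equates coefficients.

\begin{proposition}\label{prop.g}
Let $\|K\|_{L^\infty_\delta}<\infty$. There is exactly one collection of symmetric functions $g^i_j\in C([0,\infty);L^1(\Omega^j))$, $i\ge0$, $j\ge1$, such that $g^i_j=0$ for $j>i+1$, equation~\eqref{eq.cluster} holds at every order in $\eps$, $g^0_1(0)=f$, and all other $g^i_j$ vanish at $t=0$. Moreover $g^0_1=\rho$.
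\end{proposition}

The corrections are then
\begin{equation}\label{eq.f-def}
f^i_j:=\sum_{\pi\vdash[j]}\ \sum_{\substack{(i_P)_{P\in\pi}\\ \sum i_P=i}}\ \prod_{P\in\pi}g^{i_P}_P,
\end{equation}
where the $i_P$ are nonnegative integers. In particular $f^0_j=\rho^{\otimes j}$.

\begin{theorem}\label{thm.main}
Let $f$ be any probability density on $\Omega$, let $\|K\|_{L^\infty_\delta}<\infty$, and let $i\ge0$. There is a constant $C$, depending only on $\|K\|_{L^\infty_\delta}$ and $i$, such that at every time $t\ge0$ and for all $N$ and $1\le j\le C^{-1}e^{-Ct}N$,
\begin{equation}\label{eq.main}
\int\bigg|\frac{f_{j,N}-\sum_{k=0}^iN^{-k}f^k_j}{\rho^{\otimes j}}\bigg|^2\rho^{\otimes j}\,dx\le Ce^{Ct}\Big(\frac jN\Big)^{2(i+1)}.
\end{equation}
\end{theorem}

For $t>0$ the density $\rho$ is positive almost everywhere. At $t=0$ the numerator vanishes identically and the integral is read as $0$.

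\begin{remark}
The main theorem of~\cite{HCR25}, Theorem~1.4 there, is~\eqref{eq.main} for $j\le C^{-1}e^{-Ct^2}N^{2/3}$. Since $t\le1+t^2$, it follows from Theorem~\ref{thm.main} on replacing $C$ by $Ce^C$.
\end{remark}

\begin{remark}
The proof expands the joint law of $j$ whole trajectories; see Proposition~\ref{prop.expansion}. For $i=0$ it shows that the $\chi^2$ divergence between this law on $[0,t]$ and that of $j$ independent McKean--Vlasov trajectories is at most $Ce^{Ct}(j/N)^2$, in the same range of $j$.
\end{remark}

\subsection{Overview of the argument}

\subsubsection*{Closing the hierarchy}

Fix a time horizon $T$. Let $U_j$ be the density of $j$ interacting trajectories relative to $j$ independent McKean--Vlasov trajectories. These densities satisfy a hierarchy
\[
U=1+\cA U+N^{-1}\cB U,
\]
where $\cA$ and $\cB$ are stochastic integral operators that do not depend on $N$. It\^o's isometry takes the place of the weighted energy estimate of~\cite{HCR25}, so no regularity of $\rho$ is needed.

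As usual, level $j$ of the hierarchy involves level $j+1$. We close it using the bound $\|U_J\|_{L^2}^2\le2$, which holds for some $J$ comparable to $e^{-CT}N$. In the Hoeffding decomposition~\cite{Hoe48,ES81}, the part of $U_j$ that involves more than $2r$ particles at once then has norm $O((j/J)^r)$. This is already as small as the error we allow in the expansion through order $r-1$. The rest of $U_j$ is determined by $U_{2r}$, so only level $2r$ has to be estimated. The comparison of binomial coefficients behind this step was used by Han and Niles-Weed~\cite[proof of Theorem~1.5]{HNW24} for a finite de Finetti theorem. The plan of bounding high correlations first and improving low ones afterwards is that of~\cite{BDM25,DJ25}.

We obtain each coefficient of the expansion as a weak limit of the rescaled remainder from the previous order. A uniqueness argument in $L^1$ identifies its time marginals with~\eqref{eq.f-def}.

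\subsubsection*{The bound on $U_J$}

Under the independent law, the empirical drift has sub-Gaussian fluctuations of size $N^{-1/2}$, a fact which also underlies the entropy method of Jabin and Wang~\cite{JW16}. Jabir~\cite{Jab19} used it to bound moments of the Girsanov density over short time intervals. We chain such bounds, halving the excess of the exponent over $1$ at each step, and get a moment of order $1+e^{-CT}$ that is bounded uniformly in $N$. We then split off the factor of the density belonging to the first $J$ particles, in the spirit of the partial Girsanov transforms of~\cite{JTT18}, and apply H\"older's inequality.

\subsubsection*{Organization of the argument}

Section~\ref{s.cluster} constructs the corrections and characterizes them by a linear hierarchy. Section~\ref{s.bounds} contains the estimates: the expansion on path space is in Subsection~\ref{ss.closing}, the proof of Theorem~\ref{thm.main} is in Subsection~\ref{ss.proof}, and the bound on $U_J$ is proved last, in Subsection~\ref{ss.apriori}.

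\section{Cluster expansions and the corrections}\label{s.cluster}

Every PDE in this paper has the form $(\partial_t-\Delta)h=\nabla\cdot G$ with $h,G\in C([0,T];L^1)$. It is understood in the sense of distributions, or equivalently through Duhamel's formula, which gives
\begin{equation}\label{eq.duhamel}
\|h(t)\|_{L^1}\le\|h(0)\|_{L^1}+C\int_0^t(t-s)^{-1/2}\|G(s)\|_{L^1}\,ds.
\end{equation}
We use the following standard facts. Picard iteration gives a unique solution of~\eqref{eq.MV}, and likewise of any such equation in which $G$ is a bounded linear function of $h$ plus a given term. A diffusion with bounded drift and noise $\sqrt2\,dW$ exists and is unique in law, and if it starts from a density, then its densities solve its Fokker--Planck equation in the above sense. Finally, $\partial_t-\Delta$ obeys the Leibniz rule on products of solutions in disjoint variables, as one sees by testing against product functions.

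\subsection{Existence of the $g^i_j$}

\begin{proof}[Proof of Proposition~\ref{prop.g}]
The vanishing condition says that $g_Q$ is divisible by $\eps^{|Q|-1}$ for every $Q$. It implies that $\Gamma^{k,\ell}_Q$ is divisible by $\eps^{|Q|-2}$ when $|Q|\ge2$, and hence that each term on the right of~\eqref{eq.cluster} is divisible by $\eps^{|A|-1}$. So the equations with $j>i+1$ hold automatically. The equation for $g^0_1$ is~\eqref{eq.MV}. For $i\ge1$, the equation for $g^i_j$ is linear in $g^i_j$, and otherwise involves only $g^i_{j+1}$ and functions with superscript less than $i$. We therefore solve uniquely for $g^i_{i+1},g^i_i,\dots,g^i_1$ in turn, for $i=1,2,\dots$. Symmetry follows from uniqueness.
\end{proof}

\subsection{Characterization of the $f^i_j$}

Say that a sequence $w_j\in C([0,T];L^1(\Omega^j))$, $j\ge0$, has \textit{degree at most $M$} if there are symmetric functions $\eta_m(t)\in L^1(\Omega^m)$ with
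\begin{equation}\label{eq.degree}
w_j=\sum_{A\subseteq[j],\ |A|\le M}\eta_A\prod_{k\in[j]\setminus A}\rho(x_k)\qquad\text{for all }j.
\end{equation}
Here a function on $\Omega^0$ is a number, and~\eqref{eq.f-def} gives $f^0_0=1$ and $f^i_0=0$ for $i\ge1$.

\begin{proposition}\label{prop.unique}
The formal series $F_j=\sum_i\eps^if^i_j$ solve~\eqref{eq.BBGKY}, and $(f^i_j)_j$ has degree at most $2i$ for each $i$. No other collection of functions on $[0,T]$ has these two properties.
\end{proposition}

\begin{proof}
\textit{Step 1: the equation.} By definition $F_A=\sum_{\pi\vdash A}\prod_{P\in\pi}g_P$, so $F_j(0)=f^{\otimes j}$. Sorting the partitions according to one marked block, or according to the union of the blocks that contain $k$ and $\ell$, gives
\begin{align}
(\partial_t-\Delta)F_A&=\sum_{\emptyset\ne P\subseteq A}\big((\partial_t-\Delta)g_P\big)F_{A\setminus P},\label{eq.mark1}\\
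|A|F_A&=\sum_{\emptyset\ne B\subseteq A}|B|\,g_BF_{A\setminus B},\label{eq.mark2}\\
F_A&=\sum_{\{k,\ell\}\subseteq P\subseteq A}\Gamma^{k,\ell}_PF_{A\setminus P}.\label{eq.mark3}
\end{align}
Insert~\eqref{eq.cluster} into~\eqref{eq.mark1}. In the middle term, rename $P\setminus B$ as $P$ and sum over $B\subseteq A\setminus P$ using~\eqref{eq.mark2}. The result is
\[
(\partial_t-\Delta)F_A=-\sum_{k\in A}\ \sum_{P\subseteq A:\,k\in P}\Big[\big(1-\eps|P|-\eps|A\setminus P|\big)H_k\Gamma^{k,*}_{P*}+\eps\sum_{\ell\in P}S_{k,\ell}\Gamma^{k,\ell}_P\Big]F_{A\setminus P}.
\]
The coefficient in parentheses equals $1-\eps|A|$, so~\eqref{eq.mark3} turns this into~\eqref{eq.BBGKY}.

\textit{Step 2: the degree.} In a nonzero term of~\eqref{eq.f-def}, a block with $i_P=0$ is a singleton carrying the factor $\rho$. Every other block has $|P|\le i_P+1\le2i_P$. Grouping the terms by the union $A$ of these other blocks gives~\eqref{eq.degree} with $M=2i$.

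\textit{Step 3: uniqueness.} Suppose that two such collections agree at all orders below $i$, and let $w_j$ be their difference at order $i$. Then $(w_j)$ has degree at most $M=2i$, and
\[
(\partial_t-\Delta)w_j=-\sum_{k=1}^jH_kw_{[j]*},\qquad w_j(0)=0.
\]
Put $\omega(t):=\sum_{m\le M}\|w_m(t)\|_{L^1}$. Solving~\eqref{eq.degree} successively for $\eta_0,\dots,\eta_M$ bounds their $L^1$ norms by $C\omega$. Hence $\|w_j\|_{L^1}\le C_j\omega$ for every $j$, including $j=M+1$. Now~\eqref{eq.duhamel} yields $\omega(t)\le C\int_0^t(t-s)^{-1/2}\omega(s)\,ds$. Thus $\omega=0$ and all the $w_j$ vanish.
\end{proof}

\section{Hierarchy bounds on path space}\label{s.bounds}

Throughout this section we fix $T>0$ and set
\[
\Lambda:=\max\{1,\sqrt2\,\|K\|_{L^\infty_\delta}\},\qquad n:=\lceil96\Lambda^2T\rceil,\qquad J:=\lfloor8^{-n}N\rfloor.
\]
Constants $C$ depend only on $\Lambda$ and on the order of the expansion. When $J\ge1$ we have $N/J\le2\cdot8^n\le Ce^{CT}$.

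\subsection{The hierarchy for the Girsanov densities}

Let $\xi_k=(X_k,W_k)$, $k\ge1$, be independent copies of a weak solution on $[0,T]$ of
\[
dX=b(t,X)\,dt+\sqrt2\,dW,\qquad X(0)\sim f.
\]
By uniqueness for the linear Fokker--Planck equation, $X_k(t)$ has density $\rho(t)$. We work on the product space, with probability $\Q$, expectation $\E$, $L^2$ norm $\|\cdot\|$, and natural filtration $(\cF_t)$. The operator $\E_k$ integrates out $\xi_k$. For $Y\in L^2$ we write $Y(t):=\E[Y\mid\cF_t]$; by the product structure, this operation commutes with each $\E_k$. Define
\[
\kappa_{k,\ell}(t):=\frac{K(X_k(t),X_\ell(t))-b(t,X_k(t))}{\sqrt2},\qquad \beta_k:=\frac1N\sum_{\ell=1}^N\kappa_{k,\ell}.
\]
Then $|\kappa_{k,\ell}|\le\Lambda$, and $\E_\ell\kappa_{k,\ell}=0$ for $\ell\ne k$. With the notation $\cE(L):=\exp(L_T-\frac12\langle L\rangle_T)$, let
\[
Z:=\cE\Big(\sum_{k=1}^N\int_0^\cdot\beta_k\cdot dW_k\Big),\qquad U_j:=\E[Z\mid\xi_1,\dots,\xi_j]\quad(0\le j\le N).
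\]
Since the $\beta_k$ are bounded, $Z$ has all moments. By Girsanov's theorem, under $Z\,d\Q$ the process $(X_1,\dots,X_N)$ has the law of~\eqref{eq.SDE}. The following bound is proved in Subsection~\ref{ss.apriori}.

\begin{proposition}\label{prop.apriori}
We have $\|U_J\|^2\le2$.
\end{proposition}

\begin{definition}
A \textit{family} is a finite or infinite sequence $V=(V_0,V_1,\dots)$ in which $V_j$ is a symmetric square-integrable function of $\xi_1,\dots,\xi_j$ and $\E_{j+1}V_{j+1}=V_j$. For a family $V$, set
\begin{align*}
\cA_jV&:=\sum_{k=1}^j\int_0^T\E_{j+1}\big[\kappa_{k,j+1}(s)V_{j+1}(s)\big]\cdot dW_k(s),\\
\cB_jV&:=\sum_{k,\ell=1}^j\int_0^TV_j(s)\kappa_{k,\ell}(s)\cdot dW_k(s)-j\cA_jV.
\end{align*}
\end{definition}

The sequence $U=(U_j)_{j\le N}$ is a family. So is the constant sequence $\mathbf1$, and $\cA_j\mathbf1=0$. Every family has $\|V_j(s)\|\le\|V_{j+1}(s)\|$, so It\^o's isometry gives
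\begin{equation}\label{eq.ito}
\|(\cA_jV)(t)\|^2+\|(\cB_jV)(t)\|^2\le5\Lambda^2j^3\int_0^t\|V_{j+1}(s)\|^2\,ds.
\end{equation}
In particular, $\cA_jV$ and $\cB_jV$ are bounded linear functions of $V_{j+1}$.

\begin{lemma}\label{lem.hierarchy}
For $0\le j<N$ we have $U_j=1+\cA_jU+N^{-1}\cB_jU$.
\end{lemma}

\begin{proof}
For a square-integrable adapted process $\theta$, the variable $\E_\ell\int\theta\cdot dW_k$ equals $\int\E_\ell\theta\cdot dW_k$ if $\ell\ne k$, and $0$ if $\ell=k$. This is clear for step processes and extends by the isometry. Apply $\E_{j+1}\cdots\E_N$ to
\[
Z=1+\frac1N\sum_{k,\ell=1}^N\int_0^TZ(s)\kappa_{k,\ell}(s)\cdot dW_k(s).
\]
The terms with $k>j$ disappear. For $k\le j$, the integrand becomes $U_j(s)\kappa_{k,\ell}(s)$ if $\ell\le j$. By symmetry, it becomes $\E_{j+1}[\kappa_{k,j+1}(s)U_{j+1}(s)]$ for each of the $N-j$ indices $\ell>j$.
\end{proof}

\subsection{Closing the hierarchy}\label{ss.closing}

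The \textit{Hoeffding components} of a family $V$ are $V^\circ_m:=\prod_{k=1}^m(1-\E_k)V_m$. The $\E_k$ are commuting orthogonal projections, so expanding the identity operator as $\prod_{k\le j}(\E_k+(1-\E_k))$ gives the orthogonal decomposition
\begin{equation}\label{eq.hoeffding}
V_j=\sum_{A\subseteq[j]}V^\circ_{|A|}\big((\xi_k)_{k\in A}\big),\qquad \|V_j\|^2=\sum_{m=0}^j\binom jm\|V^\circ_m\|^2.
\end{equation}
We say that $V$ has \textit{degree at most $M$} if $V^\circ_m=0$ for all $m>M$.

Let $1\le j\le J$ and $M\le J$. For $m\le M$ we have $\binom jm\le j^M\binom Mm$, and for $M<m\le J$ we have $\binom jm\le(j/J)^m\binom Jm\le(j/J)^M\binom Jm$. Therefore
\begin{equation}\label{eq.closure}
\|V_j\|^2\le j^M\|V_M\|^2+\Big(\frac jJ\Big)^M\sum_{M<m\le J}\binom Jm\|V^\circ_m\|^2.
\end{equation}
Taking $j=M+1$ in this inequality is what closes the hierarchy.

\begin{proposition}\label{prop.expansion}
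There are infinite families $U^0=\mathbf1,U^1,U^2,\dots$, independent of $N$, such that $U^r$ has degree at most $2r$ and the rescaled remainders
\[
V^r:=N^r\Big(U-\sum_{k=0}^{r-1}N^{-k}U^k\Big)
\]
satisfy, for every $r\ge0$ and every $N$ with $J\ge2r+1$,
\begin{equation}\label{eq.V-bound}
\|V^r_j\|^2\le Ce^{CT}j^{2r},\qquad1\le j\le J.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $r\ge1$. Assume that $U^0,\dots,U^{r-1}$ have been constructed with the stated degrees, that~\eqref{eq.V-bound} holds for $V^{r-1}$, and that for all $N$
\begin{equation}\label{eq.V-eq}
V^r_j=\cA_jV^r+\cB_jV^{r-1},\qquad0\le j<N.
\end{equation}
For $r=1$, the bound on $V^0=U$ is Proposition~\ref{prop.apriori}, and~\eqref{eq.V-eq} follows from Lemma~\ref{lem.hierarchy} and $\cA_j\mathbf1=0$.

\textit{Step 1: the bound on $V^r$.} Let $J\ge2r+1$. For $m>2r$, the families $U^0,\dots,U^{r-1}$ have no component of order $m$, so $(V^r)^\circ_m=N^rU^\circ_m$. By~\eqref{eq.hoeffding} and Proposition~\ref{prop.apriori},
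\begin{equation}\label{eq.tail}
\sum_{2r<m\le J}\binom Jm\|(V^r)^\circ_m\|^2\le N^{2r}\|U_J\|^2\le2N^{2r}.
\end{equation}
The same bound holds for the family $V^r(t)$, since conditioning on $\cF_t$ is a contraction. Put $y(t):=\|V^r_{2r}(t)\|^2$. Applying~\eqref{eq.closure} to $V^r(t)$ with $M=2r$, we find
\begin{equation}\label{eq.reduce}
\|V^r_j(t)\|^2\le j^{2r}\big(y(t)+2(N/J)^{2r}\big)\le j^{2r}\big(y(t)+Ce^{CT}\big),\qquad1\le j\le J.
\end{equation}
Now take $j=2r$ in~\eqref{eq.V-eq}. Use~\eqref{eq.ito}, followed by~\eqref{eq.reduce} and the bound on $V^{r-1}$, both with $j=2r+1$:
\[
y(t)\le C\int_0^t\Big(\|V^r_{2r+1}(s)\|^2+\|V^{r-1}_{2r+1}(s)\|^2\Big)ds\le C\int_0^ty(s)\,ds+Ce^{CT}.
\]
Gr\"onwall's inequality gives $y(T)\le Ce^{CT}$, and then~\eqref{eq.reduce} at $t=T$ gives~\eqref{eq.V-bound}.

\textit{Step 2: the next coefficient.} By Step~1, each $V^r_j$ stays bounded in $L^2$ as $N\to\infty$. Choose a diagonal subsequence along which $V^r_j$ converges weakly for every $j$, and call the limits $U^r_j$. They form a family. For fixed $m>2r$, \eqref{eq.tail} gives $\|(V^r)^\circ_m\|^2\le2N^{2r}/\binom Jm\to0$, so $U^r$ has degree at most $2r$. Also $V^{r-1}_j-U^{r-1}_j=N^{-1}V^r_j\to0$. Bounded linear maps are weakly continuous, so we may pass to the limit in~\eqref{eq.V-eq}:
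\begin{equation}\label{eq.U-eq}
U^r_j=\cA_jU^r+\cB_jU^{r-1},\qquad j\ge0.
\end{equation}
This identity does not involve $N$. For an arbitrary $N$, subtract it from~\eqref{eq.V-eq} and multiply by $N$. Since $V^{r+1}=N(V^r-U^r)$, we obtain~\eqref{eq.V-eq} with $r+1$ in place of $r$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}\label{ss.proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
For a square-integrable function $Y$ of $\xi_1,\dots,\xi_j$ and $t\le T$, let
\[
\Pi_tY(x):=\rho^{\otimes j}(t,x)\,\E\big[Y\mid(X_1(t),\dots,X_j(t))=x\big].
\]
Then $\Pi_tU_j=f_{j,N}(t)$, and Jensen's inequality gives
\begin{equation}\label{eq.jensen}
\|\Pi_tY\|_{L^1}^2\le\int\Big|\frac{\Pi_tY}{\rho^{\otimes j}(t)}\Big|^2\rho^{\otimes j}(t)\,dx\le\|Y\|^2.
\end{equation}
Set $\hat f^k_j(t):=\Pi_tU^k_j$. Suppose that $1\le j\le C^{-1}e^{-CT}N$, with $C$ large enough that this forces $J\ge(2i+3)j$. We apply~\eqref{eq.jensen} to $Y=N^{-(i+1)}V^{i+1}_j$ and use Proposition~\ref{prop.expansion}. This proves~\eqref{eq.main} at $t=T$, with $\hat f^k_j$ in place of $f^k_j$.

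It remains to show that $\hat f^k_j=f^k_j$, for which we check the two properties in Proposition~\ref{prop.unique}. For fixed $i$ and $j\ge1$, the same estimate gives
\[
\sup_{t\le T}\Big\|f_{j,N}(t)-\sum_{k=0}^iN^{-k}\hat f^k_j(t)\Big\|_{L^1}=O(N^{-(i+1)})\qquad\text{as }N\to\infty.
\]
For $j=0$ the left side is zero, because $U^r_0=0$ for $r\ge1$ by~\eqref{eq.U-eq}. By induction on $i$, each $\hat f^i_j$ is a uniform limit of functions in $C([0,T];L^1)$, and so lies in that space. Insert the expansion into the Duhamel form of~\eqref{eq.BBGKY} and compare powers of $N^{-1}$. This shows that the formal series $\sum_i\eps^i\hat f^i_j$ solve~\eqref{eq.BBGKY}.

Finally, apply $\Pi_t$ to the decomposition~\eqref{eq.hoeffding} of $U^i_j$. Since the $\xi_k$ are independent, this gives~\eqref{eq.degree} for $(\hat f^i_j)_j$, with $M=2i$ and $\eta_m=\Pi_t(U^i)^\circ_m$. Hence $\hat f^i_j=f^i_j$ on $[0,T]$. As $T>0$ was arbitrary, the theorem follows.
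\end{proof}

\subsection{Proof of the bound on $U_J$}\label{ss.apriori}

We need the bounded differences inequality~\cite{McD89}: if $R$ is a function of at most $N$ independent variables, and changing any one of them changes $R$ by at most $c$, then $R$ exceeds its mean by more than $u\ge0$ with probability at most $\exp(-2u^2/(Nc^2))$.

\begin{lemma}\label{lem.concentration}
For $k\le N$ and $t\le T$, we have $\E\exp\big(N|\beta_k(t)|^2/(12\Lambda^2)\big)\le2$.
\end{lemma}

\begin{proof}
Condition on $\xi_k$ and let $R:=\sqrt N|\beta_k(t)|/\Lambda$. The $\kappa_{k,\ell}(t)$ with $\ell\ne k$ are then independent and centered, so the conditional mean of $R^2$ is at most $1$. Changing one $\xi_\ell$ changes $R$ by at most $2/\sqrt N$. Thus $D:=(R-1)_+$ satisfies $\Q(D>u)\le e^{-u^2/2}$, which gives $\E e^{D^2/6}\le3/2$. Since $R^2\le2+2D^2$, we get $\E e^{R^2/12}\le\frac32e^{1/6}\le2$.
\end{proof}

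\begin{lemma}\label{lem.holder}
Let $\emptyset\ne A\subseteq[N]$, $0\le s<t\le T$, and $p>1$ satisfy $24\Lambda^2p^2|A|(t-s)\le N$, and let
\[
L:=\sum_{k\in A}\int_0^\cdot\mathbf1_{[s,t]}\,\beta_k\cdot dW_k.
\]
If $Y\ge0$ is $\cF_s$-measurable and $\E Y^{2p-1}\le2$, then $\E\big[(Y\cE(L))^p\big]\le2$.
\end{lemma}

\begin{proof}
Let $q:=2p-1$. Comparing exponents shows that
\[
(Y\cE(L))^p=\big(Y^q\cE(qL)\big)^{p/q}\big(e^{pq\langle L\rangle_T}\big)^{1-p/q}.
\]
By H\"older's inequality, it suffices to bound the mean of each of the two bases by $2$. The first has mean $\E Y^q\le2$, because $\E[\cE(qL)\mid\cF_s]=1$. For the second, $pq\le2p^2$, so $pq\langle L\rangle_T$ is at most the average of $N|\beta_k(u)|^2/(12\Lambda^2)$ over $(k,u)\in A\times[s,t]$. Jensen's inequality and Lemma~\ref{lem.concentration} finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.apriori}]
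We may assume $J\ge1$. We first claim that
\begin{equation}\label{eq.moment}
\E\big[Z(mT/n)^{1+2^{-m}}\big]\le2,\qquad0\le m\le n.
\end{equation}
This is trivial for $m=0$. To pass from $m-1$ to $m$, apply Lemma~\ref{lem.holder} with $A=[N]$, $[s,t]=[(m-1)T/n,mT/n]$, $Y=Z(s)$ and $p=1+2^{-m}$. Here $2p-1=1+2^{-(m-1)}$, and the hypothesis holds because $p\le2$ and $96\Lambda^2T/n\le1$.

Next write $Z=Z'Z''$, where
\[
Z':=\cE\Big(\sum_{k\le J}\int_0^\cdot\beta_k\cdot dW_k\Big),\qquad Z'':=\cE\Big(\sum_{J<k\le N}\int_0^\cdot\beta_k\cdot dW_k\Big).
\]
With $\xi_1,\dots,\xi_J$ frozen, $Z''$ is still the terminal value of an exponential martingale with bounded integrand. So $\E[Z''\mid\xi_1,\dots,\xi_J]=1$, and the conditional Cauchy--Schwarz inequality gives
\[
U_J^2=\E[Z'Z''\mid\xi_1,\dots,\xi_J]^2\le\E[(Z')^2Z''\mid\xi_1,\dots,\xi_J].
\]
Hence $\|U_J\|^2\le\E[Z'Z]$. Let $p:=1+2^n$, the exponent conjugate to $1+2^{-n}$. Then
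\[
24\Lambda^2p^2JT\le\tfrac n4\,4^{n+1}J\le8^nJ\le N,
\]
so Lemma~\ref{lem.holder} with $A=[J]$, $[s,t]=[0,T]$ and $Y=1$ gives $\E[(Z')^p]\le2$. By H\"older's inequality and~\eqref{eq.moment} with $m=n$, we conclude that $\E[Z'Z]\le2^{1/p}\,2^{1-1/p}=2$.
\end{proof}

\end{document}
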